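# The infinite-volume sandpile measure: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Járai and Werning proved that the stationary measures of the Abelian sandpile have an exhaustion-independent limit whenever every tree of the wired uniform spanning forest has one end. We determine exactly which graphs have such a limit. They are the transient graphs, the recurrent graphs on which harmonic measure from infinity exists, and one explicit family built from trees. We also describe all limit points on every recurrent graph and give an error bound on every transient graph. On $\mathbb Z^d$, $d\ge3$, the bound has order $N^{2-d}$, which is sharp for $d\ge5$.

## 1. Results

Throughout, $G=(V,E)$ is an infinite, connected, locally finite graph. Multiple edges are allowed, loops are not. For finite $\Lambda\subset V$, the graph $G_\Lambda$ is obtained by identifying $V\setminus\Lambda$ to a sink $s$. Let $\nu_\Lambda$ be the uniform measure on recurrent sandpiles $\eta$ of $G_\Lambda$. We say that $G$ has a **unique sandpile limit** if there is a measure $\nu$ with $\nu_{\Lambda_n}\Rightarrow\nu$ for every exhaustion $\Lambda_n\uparrow V$.

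### Previous results

Athreya and Járai [AJ] constructed $\nu$ on $\mathbb Z^d$, $d\ge2$. Járai [J] treated further graphs and asked under what conditions the limit is unique [J, Open question 1]. To my knowledge, the most general answer so far is that of Járai and Werning [JW]: it suffices that every tree of the wired uniform spanning forest has one end almost surely.

Under the same hypothesis, Gamlin and Járai [GJ] realized $\nu$ as an image of the forest. On $\mathbb Z^d$ they proved a convergence rate $N^{-\alpha(d)}$ with a non-optimal exponent.

Without one-endedness, only special graphs were understood. The limit exists on $\mathbb Z$ [MRSV] and on combs [KSU]. It is not unique on $\mathbb Z\times G_0$ when $G_0$ is finite and connected with at least two vertices [JL].

### New results

Let $X$ be simple random walk and $\tau_A$ its hitting time of $A$. A **decorated $m$-fold tree** is obtained from an infinite locally finite tree by replacing every edge with $m$ parallel edges and gluing a finite connected rooted graph, possibly trivial, at each vertex.

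**Theorem 1.** *$G$ has a unique sandpile limit if and only if at least one of the following holds.*

1. *$G$ is transient.*
2. *$G$ is recurrent, and $\mathbf P_v(X_{\tau_A}=\cdot)$ converges as $v\to\infty$ for every finite nonempty $A$.*
3. *$G$ is a decorated $m$-fold tree for some $m\ge1$.*

This answers Járai's question. The hypothesis of [JW] implies (1) or (2), by [BLPS, Theorem 14.2]. Section 9 shows that both classes contain graphs violating that hypothesis.

Let $g_\Lambda$ be the inverse of the Laplacian on $\Lambda$ with zero boundary values, and put $D_\Lambda(Q)=\det(g_\Lambda(x,y))_{x,y\in Q}$. On a transient graph, define $D(Q)$ in the same way from $g=\lim g_\Lambda$.

**Theorem 2.** *On any $G$, for finite sets $\emptyset\ne Q\subset\Lambda\subset\Lambda'$ and any $\xi$,*
$$\frac{\nu_{\Lambda'}(\eta|_Q=\xi)}{D_{\Lambda'}(Q)}\le\frac{\nu_{\Lambda}(\eta|_Q=\xi)}{D_{\Lambda}(Q)}.\tag{1}$$
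*If $G$ is transient, it has a unique sandpile limit $\nu$, and*
$$\|\nu_\Lambda|_Q-\nu|_Q\|_{TV}\le1-D_\Lambda(Q)/D(Q).\tag{2}$$

For recurrent $G$, following [EH], let $\mathcal H=\mathcal H(G)$ be the set of **harmonic measures from infinity**. These are the families $h=(h_A)$ of probability measures, indexed by finite nonempty $A\subset V$, such that:

- $h_A$ is supported on the vertices of $A$ that have a neighbour outside $A$;
- $h_A=\sum_y h_{A'}(y)\mathbf P_y(X_{\tau_A}=\cdot)$ whenever $A\subset A'$.

The set $\mathcal H$ is convex and compact under pointwise convergence. It contains all subsequential limits of hitting distributions from vertices $v\to\infty$. Conversely, each $h_A$ is a mixture of hitting distributions from arbitrarily distant vertices. So condition (2) of Theorem 1 says that $|\mathcal H|=1$.

**Theorem 3.** *If $G$ is recurrent, the set of all weak limits of $\nu_\Lambda$ along exhaustions is $\{\nu^h:h\in\mathcal H\}$. The map $h\mapsto\nu^h$ is continuous and affine, and is given by (5) below.*

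**Theorem 4.** *Let $d\ge3$ and $\Lambda_N=[-N,N]^d\cap\mathbb Z^d$. For $1\le k\le N$ and finite $\Lambda\supset\Lambda_N$,*
$$\|\nu_\Lambda|_{\Lambda_k}-\nu|_{\Lambda_k}\|_{TV}\le C_d(k/N)^{d-2}.$$
*If $d\ge5$, then $\mathbf E_\nu\eta(0)-\mathbf E_{\nu_{\Lambda_N}}\eta(0)\ge c_dN^{2-d}$ for all large $N$, where $c_d>0$.*

We do not claim sharpness for $d=3,4$, and we give no rate for $d=2$.

## 2. Notation and standard tools

Write $b(x,A)$ for the number of edges from $x$ to $A$, and $\sum_{xy}$ for a sum over the edges at $x$. Put $\Delta u(x)=\sum_{xy}(u(x)-u(y))$. For $U\subsetneq V$, let $g_U(x,y)$ be the expected number of visits to $y$ before leaving $U$, starting at $x$, divided by $\deg y$. It is symmetric, and agrees with $g_\Lambda$ above for finite sets.

We work with $f=\deg-1-\eta$ in place of $\eta$. Call $x\in A$ a **witness** for $A$ if $f(x)<b(x,A^c)$. Let $\Gamma$ be a finite connected graph with a sink. A nonnegative integer function $f$ on its non-sink vertices is a **parking function** if every nonempty set of non-sink vertices has a witness.

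By the burning test [D, MD2], $\eta$ is recurrent exactly when $f$ is a parking function. The number of these is $\kappa(\Gamma)$, the number of spanning trees. Write $\nu_\Gamma$ for the uniform measure on them.

We use two facts about the uniform spanning tree (UST) of a finite connected graph.

- **Wilson's algorithm** [LP, Theorem 4.1]. Start with any root. From the other vertices, in any order, run a random walk until it hits the current tree and add its loop-erasure. The result is a UST.
- **The Feder–Mihail inequality** [LP, Theorem 4.6]. An increasing event that does not depend on an edge $e$ is negatively correlated with the presence of $e$.

Apply the second fact to an auxiliary edge joining two given vertices. Conditioning on its presence identifies them, and conditioning on its absence recovers the original graph. Hence *identifying vertices cannot increase the UST probability of an increasing event.*

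## 3. A forest formula for marginals

Let $\Gamma$ be finite and connected with sink $s$, and let $Q$ be a nonempty set of non-sink vertices. Let $\mathcal F(\Gamma,Q)$ be the set of spanning forests with exactly one vertex of $Q\cup\{s\}$ in each component. These are the spanning trees of the graph $\Gamma^Q$ obtained by identifying $Q$ with $s$. Let $r_F(y)\in Q\cup\{s\}$ be the root of the component of $y$.

Say that $F$ **accepts** $\varphi:Q\to\mathbb Z_{\ge0}$ if every nonempty $A\subset Q$ contains a vertex $x$ with
$$\varphi(x)<\#\{\text{edges }xy:\ r_F(y)\notin A\}.\tag{3}$$

**Proposition 5.** *The number of parking functions $f$ with $f|_Q=\varphi$ equals the number of forests in $\mathcal F(\Gamma,Q)$ that accept $\varphi$.*

The case $|Q|=1$ goes back to Priezzhev [P], and Wilson [W] has announced computations of local sandpile statistics from spanning trees. Our proof combines the edge-by-edge burning of [CL] with the idea, from [JW, GJ], of delaying the burning of $Q$. We release the vertices of $Q$ one at a time, in an order adapted to $\varphi$.

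*Proof.* Fix $\varphi$ and order the edges and vertices. A *run* starts with burnt set $B=\{s\}$ and repeatedly applies the first applicable rule below.

- (a) If an unexamined edge joins $B$ to a vertex $x\notin B\cup Q$, examine the least such edge. Either *keep* it and burn $x$, or *discard* it at $x$.
- (b) If $Q\not\subset B$, burn the least $x\in Q\setminus B$ with $\varphi(x)<b(x,B)$. If there is none, burn the least vertex of $Q\setminus B$ and call the step *forced*.

The run stops when neither rule applies. It is determined by its keep/discard decisions. Call it *complete* if every vertex burns.

*Complete runs correspond bijectively to $\mathcal F(\Gamma,Q)$.* The kept edges form such a forest, which determines all decisions. Conversely, given $F$, keep an examined edge exactly when it lies in $F$. If this run were incomplete, an edge of $F$ would join the final burnt set, which contains $Q\cup\{s\}$, to an unburnt vertex. That edge would have been examined and kept, a contradiction. The kept edges are all of $F$, by counting.

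*Complete runs correspond bijectively to parking functions $\zeta$ of $\Gamma^Q$.* Let $\zeta(x)$ be the number of edges discarded at $x$. In any nonempty set disjoint from $Q\cup\{s\}$, the first vertex to burn is a witness, so $\zeta$ is a parking function. It determines the decisions: keep an edge at $x$ exactly when $\zeta(x)$ edges have already been discarded there. For any parking function $\zeta$, this rule gives a complete run, since otherwise the final unburnt set would have no witness.

Now fix a complete run, with forest $F$ and function $\zeta$. Let $f$ equal $\varphi$ on $Q$ and $\zeta$ elsewhere.

Whenever rule (b) is applied, no edge of $F$ leaves $B$. Indeed, the later-burnt endpoint of an edge of $F$ lies outside $Q$, so such an edge would already have been examined and kept. At these times, therefore,
$$y\in B\iff r_F(y)\in B.\tag{4}$$

Suppose some step is forced. Then $f(x)\ge b(x,B)$ for all $x\notin B$, so $f$ is not a parking function. By (4), condition (3) fails for $A=Q\setminus B$.

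Suppose no step is forced. Then each $x$ satisfies $f(x)<b(x,B)$ just before it burns. The first vertex of any set to burn is a witness, so $f$ is a parking function. By (4), the first vertex of any $A\subset Q$ to burn satisfies (3).

Thus $f$ is a parking function if and only if $F$ accepts $\varphi$. Every parking function of $\Gamma$ restricts to one of $\Gamma^Q$, so the proposition follows. ∎

## 4. Proof of Theorem 2

The matrix-tree theorem and Jacobi's identity for complementary minors give
$$D_\Lambda(Q)=|\mathcal F(G_\Lambda,Q)|/\kappa(G_\Lambda).$$
Let $F_\Lambda$ be uniform in $\mathcal F(G_\Lambda,Q)$. By Proposition 5,
$$\nu_\Lambda(f|_Q=\varphi)/D_\Lambda(Q)=\mathbf P(F_\Lambda\text{ accepts }\varphi).$$

Regard $F_\Lambda$ as a set of edges of $G$. For $A\subset Q$, we have $r_F(y)\in A$ exactly when $F$ connects $y$ to $A$. So rejecting $\varphi$ is an increasing event of the edge set, and its definition does not involve $\Lambda$.

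Now $F_\Lambda$ is the UST of $G_{\Lambda\setminus Q}$, which is obtained from $G_{\Lambda'\setminus Q}$ by identifying vertices. Hence $F_\Lambda$ is at most as likely as $F_{\Lambda'}$ to reject $\varphi$. This proves (1).

Along any exhaustion, the ratio in (1) therefore converges to its infimum over all finite $\Lambda\supset Q$. If $G$ is transient, then also $D_\Lambda(Q)\to D(Q)<\infty$. So all marginals converge, independently of the exhaustion. They are probability measures on finite sets, so the limits define a probability measure $\nu$.

Finally, (1) gives $\nu_\Lambda|_Q\ge(D_\Lambda(Q)/D(Q))\,\nu|_Q$, which implies (2). ∎

## 5. Limits on recurrent graphs

In Sections 5–7, $G$ is recurrent.

Finite connected graphs $\Gamma_n$ with sinks $s_n$ **approximate** $G$ if each $x\in V$ is, for all large $n$, a non-sink vertex of $\Gamma_n$ with the same edges and neighbours as in $G$. By recurrence, a walk in $\Gamma_n$ from a fixed vertex, stopped on a fixed finite nonempty set, then converges in total variation to its counterpart in $G$.

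Let $h^n_A$ be the hitting distribution of $A$ for the walk in $\Gamma_n$ started at $s_n$. By the strong Markov property, every subsequential limit of $h^n$ lies in $\mathcal H$.

**Proposition 6.** *If $\Gamma_n$ approximates $G$ and $h^n\to h$, then $\nu_{\Gamma_n}$ converges to a measure $\nu^h$ that depends only on $G$ and $h$.*

*Proof.* Fix a finite connected nonempty $Q$. Let $T$ be the UST of $\Gamma_n/Q$, the graph in which $Q$ is contracted to a vertex $q\neq s_n$. Deleting the last edge of the path from $s_n$ to $q$ gives a forest $F\in\mathcal F(\Gamma_n,Q)$. Each forest arises from exactly
$$\ell(F)=\#\{\text{edges }xy:\ x\in Q,\ r_F(y)=s_n\}$$
trees. An accepting forest has $\ell(F)\ge1$, by (3) with $A=Q$. Hence
$$\nu_{\Gamma_n}(f|_Q=\varphi)=\frac{\kappa(\Gamma_n/Q)}{\kappa(\Gamma_n)}\,\mathbf E\!\left[\frac{\mathbf 1\{F\text{ accepts }\varphi\}}{\ell(F)}\right].$$
(A similar reweighting is used for avalanches in [B].)

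The prefactor is the probability that the UST of $\Gamma_n$ contains a fixed spanning tree of $Q$. By Wilson's algorithm rooted in $Q$, this event is decided by finitely many stopped walks. So the prefactor converges to a constant $c_Q$ that depends only on $G$ and $Q$.

Generate $T$ by Wilson's algorithm rooted at $q$. First run the walks from the outside neighbours of $Q$. They produce a forest $S$, whose vertex set we take to include $Q$. Its law converges in total variation to that of the corresponding finite forest in $G$. Next run the walk from $s_n$. It hits $S$ at a vertex $z$ with law $h^n_{V(S)}$.

The pair $(S,z)$ determines $r_F(y)$ for each outside neighbour $y$ of $Q$. If the $S$-paths from $y$ and $z$ to $Q$ end with the same edge, the root is the sink. Otherwise it is the endpoint of the $S$-path from $y$. The quantity inside the expectation is thus a function $\Psi_\varphi(S,z)\in[0,1]$. Bounded convergence gives the limit
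$$\nu^h(f|_Q=\varphi)=c_Q\,\mathbf E\sum_z h_{V(S)}(z)\Psi_\varphi(S,z).\tag{5}$$
Summing over $\varphi$ shows that $c_Q>0$. ∎

We next recall the potential associated with $h\in\mathcal H$; see [EH, Section 2]. Fix $o\in V$ and write $g^o=g_{V\setminus\{o\}}$. The function $g^o(y,\cdot)$ is the voltage of the unit current from $y$ to $o$. It has Laplacian $\delta_y-\delta_o$ and changes by at most $1$ along an edge. Put
$$a(x)=\sum_y h_A(y)g^o(y,x),\qquad A\supset\{o,x\}.$$
By consistency this does not depend on $A$. Taking $A$ large gives
$$a\ge0,\qquad a(o)=0,\qquad\Delta a=-\delta_o,\qquad|a(x)-a(y)|\le1\ \text{ for }x\sim y.\tag{6}$$
The matrix $g^o$ is positive definite on $A\setminus\{o\}$, so $a$ determines $h$.

**Lemma 7.** *For every $h\in\mathcal H$ there is an exhaustion such that $h^n\to h$ for $\Gamma_n=G_{\Lambda_n}$.*

*Proof.* Let $B_R$ be the ball of radius $R$ about $o$. By recurrence, choose $R_n\uparrow\infty$ with $\mathbf P_x(\tau_{B_{R_n}^c}<\tau_o)\le n^{-2}$ for all $x\in B_n$. Set
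$$\Lambda_n=\{a<n\}\cap B_{R_n},\qquad p_n(x)=\mathbf P_x(\tau_{\Lambda_n^c}<\tau_o).$$
If $a(x)<n$, optional stopping and (6) give
$$\frac{a(x)}{n+1}\le\mathbf P_x(\tau_{\{a\ge n\}}<\tau_o)\le\frac{a(x)}n.$$
Hence $np_n(x)\to a(x)$.

Let $g^o_n$ be the Green function of $\Gamma_n$ killed only at $o$. The function $g_n^o(s_n,\cdot)$ is proportional to $p_n$ and has Laplacian $-1$ at $o$. Since $\sum_{oy}a(y)=1$,
$$\sum_yh^n_A(y)g^o_n(y,x)=g^o_n(s_n,x)=\frac{p_n(x)}{\sum_{oy}p_n(y)}\longrightarrow a(x).$$
Also $g_n^o\to g^o$ pointwise. So every subsequential limit of $h^n$ has potential $a$, and therefore equals $h$. ∎

Proposition 6, Lemma 7 and compactness identify the set of limits. Formula (5) is affine and continuous in $h$. This proves **Theorem 3**.

**Proof of sufficiency in Theorem 1.** Cases (1) and (2) follow from Theorems 2 and 3. It remains to treat a recurrent decorated $m$-fold tree.

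Let $Q$ be a finite subtree together with its decorations. Each component of $G-Q$ is attached to $Q$ by a single bundle of $m$ parallel edges. So in (5) we have $\ell=m$. The accepted $\varphi$ are the parking functions of the graph induced on $Q$, with a sink joined by $m$ edges to one tree vertex.

These are exactly the functions that are less than $m$ at every tree vertex and are parking on each decoration, with its root as sink. For necessity at a tree vertex $x$, test the set consisting of $x$ and everything that $x$ separates from the sink. For sufficiency, if a set contains tree vertices, one nearest the sink is a witness; otherwise a decoration supplies one.

This description does not depend on $(S,z)$. Hence $\nu^h$ does not depend on $h$. ∎

## 6. Necessity for graphs with at least two ends

Let $v_n$ and $v'_n$ converge to distinct ends $\omega$ and $\omega'$ of $G$. Passing to subsequences, assume their hitting distributions converge to $h,h'\in\mathcal H$. For a set $A$ with finite edge boundary, write $\omega\in A$ if $v_n\in A$ eventually, and put
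$$\varphi_A(x)=b(x,A^c)\mathbf 1_A(x),\qquad\partial A=\operatorname{supp}\varphi_A.$$
Call a finitely supported $\varphi:V\to\mathbb Z_{\ge0}$ **$\omega$-blocked** if $\varphi\ge\varphi_A$ for some nonempty $A$ with finite edge boundary and $\omega\notin A$.

**Lemma 8.** *$\varphi$ is $\omega$-blocked if and only if $\nu^h(f|_Q=\varphi|_Q)=0$ for some finite $Q$.*

*Proof.* In (5), every $z$ of positive weight lies in the component of $G-Q$ containing $\omega$. So the neighbours of $Q$ rooted at the sink lie in that component, and there is at least one.

Suppose $\varphi\ge\varphi_A$ as in the definition. Choose a connected $Q$ containing both endpoints of every boundary edge of $A$. A component of $G-Q$ that meets $A$ lies in $A$, together with its neighbours, and does not contain $\omega$. Hence every neighbour of $Q$ in $A$ has its root in $A\cap Q$. Thus (3) always fails for $A\cap Q$, and the probability is zero.

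Conversely, suppose $\varphi$ is not $\omega$-blocked. Take an arbitrarily large finite connected $Q_0\supset\operatorname{supp}\varphi$. Choose a finite $Q$ that contains $Q_0$ and its neighbours, such that $Q\cap K$ is connected for every component $K$ of $G-Q_0$.

Suppose (3) fails for a nonempty $A\subset Q$ and some $(S,z)$ of positive weight. Then $\varphi(x)\ge b(x,Q\setminus A)$ on $A$. Since $\varphi=0$ off $Q_0$, the set $A$ contains all or none of each $Q\cap K$. If $\omega\in K$ it contains none, because some vertex of $Q\cap K$ has a neighbour rooted at the sink.

Let $\widetilde A$ be the union of $A$ and the components $K$ that it meets. Then $\omega\notin\widetilde A$ and $\varphi\ge\varphi_{\widetilde A}$, a contradiction. So $\varphi|_Q$ is always accepted, and (5) is positive. ∎

A **cut** is a set $C$ with finite edge boundary such that $C$ and $C^c$ are connected, $\omega\in C$ and $\omega'\in C^c$. The first step below adapts the correspondence between connected cuts and minimal non-parking functions on finite graphs; compare [CRS].

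**Lemma 9.** *Suppose $\nu^h=\nu^{h'}$. Then the edge boundary of every cut is a single bundle of parallel edges. Moreover, along any self-avoiding double ray from $\omega$ to $\omega'$, each bundle is the boundary of a cut, and all these bundles have the same multiplicity.*

*Proof.* By Lemma 8, the $\omega$-blocked and $\omega'$-blocked functions coincide. All sets below have finite edge boundary.

*Step 1. For every cut $C$ there is a cut $C^-$, which is a component of $G-\partial C$ contained in $C$, such that*
$$b(x,C^-)=b(x,C^c)\qquad(x\in\partial C).\tag{7}$$

First we show that
$$A\neq\emptyset,\quad\omega'\notin A,\quad\varphi_A\le\varphi_C\quad\Longrightarrow\quad A=C.\tag{8}$$
Since $\varphi_A$ vanishes on the connected set $C^c$, the set $A$ contains all or none of $C^c$. As $\omega'\notin A$, we get $A\subset C$. The inequality then forbids edges from $A$ to $C\setminus A$, so $A=C$.

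Now $\varphi_C$ is $\omega'$-blocked, hence $\omega$-blocked. So $\varphi_B\le\varphi_C$ for some nonempty $B\not\ni\omega$. We may assume that $B^c$ is connected, because adding to $B$ the components of $B^c$ that do not contain $\omega$ does not increase $\varphi_B$.

In turn $\varphi_B$ is $\omega'$-blocked, so (8) gives $\varphi_B=\varphi_C$. Since $B\ne C$, (8) also gives $\omega'\in B$, and hence $B\supset C^c$. Every component of $B$ meets $\partial B=\partial C$, so $B$ is connected. Take $C^-=B^c$.

*Step 2. Every cut has $|\partial C|=1$.*

Suppose not. Choose a cut $C$ and a path $x=y_0,\dots,y_k$ in $C$ joining distinct vertices of $\partial C$, with $k$ minimal over all such choices. The interior of the path avoids $\partial C$, so it lies either entirely inside or entirely outside $C^-$.

Let $K^c$ be the component of $G-(C^-\cup\{x\})$ containing $C^c$. It contains $\partial C\setminus\{x\}$. Its complement $K$ is a cut, and $x\in\partial K$. The cut $K^-$ avoids $\partial C$ and contains $\omega$, so $K^-\subset C^-$. By (7),
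$$b(x,C^c)\le b(x,K^c)=b(x,K^-)\le b(x,C^-)=b(x,C^c).$$
Equality holds throughout. Therefore:

- (i) $x$ has no neighbour in $K^c\cap C$;
- (ii) every neighbour of $x$ in $C^-$ lies in $K^-$.

If $y_1\notin C^-$, then $y_1,\dots,y_k$ avoids $C^-\cup\{x\}$ and ends in $K^c$. So $y_1\in K^c\cap C$, contradicting (i).

If $y_1\in C^-$, then $y_1,y_{k-1}\in\partial C^-$, and minimality forces $k=2$. Then $y_1$ is adjacent to $y_2\in K^c$. So $y_1\in\partial K$, contradicting (ii).

By symmetry $|\partial(C^c)|=1$ as well. This proves the first assertion.

*Step 3.* Let $(x_i)_{i\in\mathbb Z}$ be a self-avoiding double ray from $\omega$ to $\omega'$, and fix $i$. Choose a finite set that separates the two ends and meets the double ray in an interval containing $x_i,x_{i+1}$. Let $L$ be the union of $\{x_j:j\le i\}$ and the complementary component containing $\omega$. Let $C_i^c$ be the component of $G-L$ containing $x_{i+1}$.

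Then $C_i$ is a cut, so its boundary is exactly the bundle $x_ix_{i+1}$. The boundary of $C_i^-$ is another bundle at $x_i$, and the double ray must cross it. It is therefore $x_{i-1}x_i$. By (7), the two multiplicities agree. ∎

**Corollary 10.** *A recurrent graph with at least two ends and a unique sandpile limit is a decorated $m$-fold tree.*

*Proof.* By Theorem 3, Lemma 9 applies to every pair of ends. Let $T$ be the union of the bundles on all self-avoiding double rays joining distinct ends. Removing any one of these bundles disconnects $G$.

Two such double rays with a common end must share all bundles sufficiently far towards that end. Any two double rays share an end with a third. So $T$ is a tree of bundles, all of one multiplicity $m$.

After the edges of $T$ are deleted, each component of $G$ contains exactly one vertex of $T$. An infinite component would contain a ray. This ray would extend through $T$ to a double ray joining distinct ends, contrary to the definition of $T$. So all components are finite. ∎

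## 7. Necessity for one-ended graphs

We reduce to Lemma 9 by deleting vertices. The first lemma rests on the observation of Majumdar and Dhar [MD1] that height zero amounts to removing a vertex.

**Lemma 11.** *If $G$ has a unique sandpile limit, $W$ is finite and $G-W$ is connected, then $G-W$ has a unique sandpile limit.*

*Proof.* Deleting the vertices of $W$ in decreasing order of distance from $V\setminus W$ preserves connectedness. So assume $W=\{x\}$, and let $\Lambda$ contain $x$ and its neighbours.

Suppose $f(x)=\deg x-1$. We claim that $f$ is parking on $G_\Lambda$ if and only if its restriction is parking on $G_\Lambda-x$. A witness for $A\setminus\{x\}$ in the smaller graph is a witness for $A$ in the larger, and $x$ is a witness for $\{x\}$. For the other direction, let $x\notin A$. If $A$ is not adjacent to $x$, its witnesses are the same in both graphs. If it is adjacent, a witness for $A\cup\{x\}$ cannot be $x$, and so is a witness for $A$ in the smaller graph.

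Thus $\nu_{G_\Lambda-x}$ is $\nu_\Lambda$ conditioned on $f(x)=\deg x-1$. This event has probability
$$\frac{\kappa(G_\Lambda-x)}{\kappa(G_\Lambda)}=\frac{\mathbf P(x\text{ is a leaf of the UST})}{\deg x}.$$
Fix a finite tree $t$ in $G-x$ containing all neighbours of $x$. For large $\Lambda$, Wilson's algorithm shows that the UST contains $t$ with probability at least $\prod_{y\in V(t)}(\deg y)^{-1}$. On that event $x$ is a leaf. The conditioning probability is therefore bounded below, and the conditional measures converge independently of the exhaustion. ∎

**Lemma 12.** *If $|\mathcal H|>1$, there are disjoint connected sets $U,U'$ with no edge between them, and sequences $v_n\in U$, $v_n'\in U'$ tending to infinity, such that the exit laws $\mathbf P_{v_n}(X_{\tau_{U^c}}=\cdot)$ and $\mathbf P_{v'_n}(X_{\tau_{(U')^c}}=\cdot)$ are tight.*

*Proof.* Take distinct potentials $a,a'$. By (6), $u=a-a'$ is harmonic, nonconstant, zero at $o$, and changes by at most $2$ along an edge. By recurrence it is unbounded above and below. Let $U$ be a component of $\{u>1\}$ and $U'$ a component of $\{u<-1\}$. They are not adjacent. By symmetry it suffices to treat $U$.

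Put $w(x)=u(x)-\mathbf E_xu(X_{\tau_{U^c}})$. Outside neighbours of $U$ satisfy $|u|\le1$. So $w$ is positive and harmonic on $U$, vanishes off $U$, and satisfies $w\le a+1$. Optional stopping for $w-a$, together with recurrence, improves this to $w\le a$.

Let $\sigma(z)=\sum_{zy}w(y)$ for $z\notin U$, and let $\sigma=0$ on $U$. The nonnegative function $a-w$ has Laplacian $\sigma$ off $o$. Hence
$$a\ge a-w\ge\sum_zg^o(\cdot,z)\sigma(z).$$
Summing over the edges at $o$ gives $\sum_{z\ne o}\sigma(z)\le1$. So $\sigma$ has finite, positive total mass.

Take finite sets $A_n\uparrow U$ and put
$$w_n(x)=\mathbf E_x[w(X_{\tau_{A_n}});\ \tau_{A_n}<\tau_{U^c}].$$
Then $w_n$ is bounded and $w_n\le w$, with equality on $A_n$. So $\mu_n=(\Delta w_n)|_U$ is nonnegative and is supported on vertices of $A_n$ adjacent to $U\setminus A_n$. By recurrence, $w_n=\sum_vg_U(\cdot,v)\mu_n(v)$. For $z\notin U$ it follows that
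$$\sum_v\mu_n(v)\mathbf P_v(X_{\tau_{U^c}}=z)=\sum_{zy}w_n(y)\le\sigma(z),$$
with equality for large $n$. In particular, the total mass of $\mu_n$ tends to that of $\sigma$.

Choose $\psi\ge0$ on $V$, tending to infinity, with $\sum_z\psi(z)\sigma(z)<\infty$. By averaging, there are $v_n\in\operatorname{supp}\mu_n$ for which $\mathbf E_{v_n}\psi(X_{\tau_{U^c}})$ stays bounded. These vertices tend to infinity, and their exit laws are tight. ∎

**Proposition 13.** *A one-ended recurrent graph with a unique sandpile limit has $|\mathcal H|=1$.*

*Proof.* Suppose not, and take $U,U',v_n,v_n'$ from Lemma 12.

Deleting a finite set from $G$ leaves a component containing all but finitely many vertices. So there are two vertex-disjoint paths from $U$ to $U'$ with interiors outside $U\cup U'$. Let $G^*$ be the recurrent graph induced on the union $V^*$ of $U$, $U'$ and these paths.

Pass to subsequences so that $v_n,v_n'$ converge to ends $\omega,\omega'$ of $G^*$, and their hitting distributions in $G^*$ converge to $h,h'\in\mathcal H(G^*)$. In $G^*$, the set $U$ is a cut with $|\partial U|\ge2$. Lemma 9 gives
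$$\nu^h_{G^*}\ne\nu^{h'}_{G^*}.\tag{9}$$

Let $G^R$ be the infinite component of $G-(B_R\setminus V^*)$. It contains $G^*$, omits only finitely many vertices of $G$, and agrees with $G^*$ near any fixed vertex once $R$ is large. By Lemma 11 it has a unique sandpile limit $\nu^{(R)}$. We show that $\nu^{(R)}\to\nu^h_{G^*}$. By symmetry it then also converges to $\nu^{h'}_{G^*}$, contradicting (9).

Let $h^{(R)}\in\mathcal H(G^R)$ be a subsequential limit of the hitting distributions from $v_n$ in $G^R$. Fix a finite nonempty $A\subset V^*$ and $\varepsilon>0$. By tightness there is a finite $K$, with $A\subset K\subset V^*$, such that for every $n$ the walk in $G$ from $v_n$ hits $K$ before leaving $U$ with probability at least $1-\varepsilon$.

The walk on an induced subgraph can be generated by rejecting steps that leave it. So the walks from $v_n$ in $G^R$ and $G^*$ can be coupled to agree until they hit $K$, with probability at least $1-\varepsilon$. From each vertex of $K$, the hitting distribution of $A$ in $G^R$ converges to that in $G^*$, by recurrence of $G^*$. Since $\varepsilon$ is arbitrary, $h^{(R)}_A\to h_A$.

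By Lemma 7 we can choose a finite wired piece $\Gamma_R$ of $G^R$, containing $B_R\cap V^*$, with two properties:

- its hitting distributions from the sink are within $1/R$ of $h^{(R)}$ on all nonempty subsets of $B_R\cap V^*$;
- its sandpile marginal on $B_R\cap V^*$ is within $1/R$ of that of $\nu^{(R)}$.

Then $\Gamma_R$ approximates $G^*$, and its hitting distributions converge to $h$. Proposition 6 gives $\nu^{(R)}\to\nu^h_{G^*}$, as required. ∎

Corollary 10 and Proposition 13 complete the proof of **Theorem 1**.

## 8. Proof of Theorem 4

We use standard random walk estimates from [LL]: the bound $g(x,y)\le C(1+|x-y|)^{2-d}$, the local central limit theorem, the invariance principle and the difference estimate for harmonic functions.

### Upper bound

We may assume $N\ge4k$. Let $Q=\Lambda_k$. For $x,z\in Q$, let $K(x,z)$ be the probability, starting from $x$, that the first visit to $Q$ after leaving $\Lambda$ occurs at $z$.

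As $Q\times Q$ matrices, $g-g_\Lambda=Kg$. Since $0<g_\Lambda\le g$ as quadratic forms, the eigenvalues of $K$ lie in $[0,1)$. Hence
$$1-D_\Lambda(Q)/D(Q)=1-\det(I-K)\le\operatorname{tr}K.$$
For $w\notin\Lambda$, reversibility and the strong Markov property on leaving $\Lambda_{2k}$ give
$$\mathbf P_w(\tau_Q<\infty,\,X_{\tau_Q}=z)=\sum_{zy}g_{Q^c}(y,w)\le CN^{2-d}\sum_{zy}\mathbf P_y(\tau_{\Lambda_{2k}^c}<\tau_Q).$$
The right side therefore bounds $K(z,z)$. Summing over $z$, we see that $\operatorname{tr}K$ is at most $CN^{2-d}$ times the effective conductance between $\Lambda_k$ and $\Lambda_{2k}^c$. A linear cutoff function bounds this conductance by $Ck^{d-2}$. Now apply (2).

### Lower bound

Let $d\ge5$ and $\Lambda=\Lambda_N$. For $Q=\{0\}$, a forest $F$ accepts exactly the values $0,\dots,\ell(F)-1$, and it extends to exactly $\ell(F)$ spanning trees. So $\mathbf Ef(0)=(\mathbf E\ell-1)/2$, where $\ell$ counts the neighbours of $0$ whose UST path to the sink avoids $0$. By symmetry and Wilson's algorithm,
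$$\mathbf E_{\nu_\Lambda}\eta(0)=d-\tfrac12+d\sum_\gamma p_\Lambda(\gamma).$$
Here $\gamma$ ranges over self-avoiding paths from $e_1$ to $0$, and $p_\Lambda(\gamma)$ is the probability that the loop-erasure of the walk from $e_1$, stopped on leaving $\Lambda$, begins with $\gamma$.

By transience, whether this loop-erasure contains $0$ stabilizes almost surely as $N\to\infty$. So the same formula holds for $\nu$, with the probabilities $p(\gamma)$ of the infinite loop-erased walk. It suffices to prove
$$\sum_{\gamma\subset\Lambda}(p_\Lambda(\gamma)-p(\gamma))\le o(N^{2-d}),\qquad\sum_{\gamma\not\subset\Lambda}p(\gamma)\ge cN^{2-d}.\tag{10}$$

*Short paths.* Fix $\gamma$. A tree whose path from $e_1$ begins with $\gamma$ corresponds to a forest in $\mathcal F(G_\Lambda,\gamma)$ together with an edge from $0$ to the sink component. Hence $p_\Lambda(\gamma)=D_\Lambda(\gamma)\theta(0)$, where
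$$\theta(x)=\sum_{xy}\mathbf P_y(\tau_{\Lambda^c}<\tau_\gamma),\qquad x\in\gamma.$$
The last-exit decomposition gives $g_\Lambda\theta=1$ on $\gamma$. By Cramer's rule, $p_\Lambda(\gamma)$ is the determinant of $g_\Lambda|_{\gamma\times\gamma}$ with the column of $0$ replaced by ones. This determinant is unchanged if a constant is added to $g_\Lambda$.

The function $g-g_\Lambda$ is harmonic on $\Lambda$ in each variable, and is $O(N^{2-d})$ when the other variable lies in $\gamma$. By the difference estimate, it is constant on $\gamma\times\gamma$ up to $O_\gamma(N^{1-d})$. So $p_\Lambda(\gamma)-p(\gamma)=O_\gamma(N^{1-d})$.

*Long paths.* Suppose the stopped loop-erasure begins with some $\gamma$ of length greater than $L$, but the infinite loop-erasure does not. Then for some $t$ with $L<t<\tau_{\Lambda^c}$, we have $X_t=0$ and the walk meets $X[0,t]$ after leaving $\Lambda$.

Starting from $0$, the probability of hitting a given $z\in\Lambda$ after leaving $\Lambda$ is at most
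$$C(g-g_\Lambda)(0,z)=C\,\mathbf E_zg(X_{\tau_{\Lambda^c}},0)\le CN^{2-d}.$$
So long paths contribute at most $CN^{2-d}\sum_{t>L}t^{1-d/2}$ to the first sum in (10). Letting $N\to\infty$ and then $L\to\infty$ proves the first bound.

*Paths leaving $\Lambda$.* Fix a large $M$. For an integer $t\in[N^2,2N^2]$, consider walks from $e_1$ that successively:

1. go straight to $Me_1$;
2. go to $-Me_1$ in $6t$ steps, staying outside $\Lambda$ throughout the middle third;
3. go straight to $0$, then straight to $Me_2$, and continue freely.

The straight steps have probability $(2d)^{-(3M-1)}$. By the invariance principle and the local limit theorem, stage 2 has probability at least $cN^{-d}$ for large $N$, with $c$ independent of $M$.

Let $A_1$ be the trace up to the start of the middle third. Let $A_2$ be the trace from the end of the middle third through the prescribed visit to $0$, and let $A_3$ be the trace after that visit. We further require that $A_1,A_2,A_3$ be pairwise disjoint and that $A_3$ avoid the middle third.

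To bound the probability of failure, reverse the last third of stage 2 and bound the transition probability across the middle third by $CN^{-d}$. This leaves three independent walks, from $Me_1$, $-Me_1$ and $Me_2$. Counting expected intersections shows that they meet one another, or one another's straight segments, with probability at most $CM^{4-d}$. Given stage 2, the final walk hits the middle third with probability at most $CN^2N^{2-d}$.

So all requirements hold with probability at least
$$(2d)^{-3M}N^{-d}\,(c-CM^{4-d}-CN^{4-d}).$$
This is at least $c'N^{-d}$ for a suitable fixed $M$ and all large $N$.

On this event, the loop-erased path from $e_1$ to $0$ is never erased later. It must use the middle third, since $A_1\cap A_2=\emptyset$, so it leaves $\Lambda$. The events for different $t$ are disjoint, because the time of the last visit to $0$ determines $t$. Summing over $t$ proves the second bound in (10). ∎

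## 9. Examples beyond the one-end hypothesis

**A transient example.** Attach a ray to $\mathbb Z^3$. By Wilson's method rooted at infinity [BLPS, Theorem 5.1], the wired forest contains that ray and joins it to an infinite path in $\mathbb Z^3$. So the one-end hypothesis fails, while Theorem 2 applies.

**A recurrent example.** Take a ray $x_0,x_1,\dots$ and the vertices of a 4-ary tree rooted at $x_0$. Join each tree vertex of depth $n\ge1$ to its parent and to $x_n$ by paths of length $8^n$. The conductance between levels $n-1$ and $n$ is $1+2^{-n}$, so the graph is recurrent. By Kirchhoff's formula, $x_{n-1}x_n$ lies in the UST with probability at least $1-2^{-n}$, even after wiring vertices in levels below $n$.

From a tree vertex of depth $n$, the next different branch vertex visited is its parent with probability $2/5$, and is $x_n$ with probability $2/5$. In the stack form of Wilson's algorithm rooted at $x_0$, a chain of top arrows leading to the root is never removed. Since $4\cdot\frac25>1$, the UST contains a ray of the subdivided 4-ary tree with positive probability. By Borel–Cantelli it also contains a tail of $(x_n)$. So the one-end hypothesis fails.

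Now let $A$ lie below level $j$. A walk from $v$ hits $\{x_i:i\ge j\}$ before $A$ with probability tending to $1$ as $v\to\infty$. From any such $x_i$, it hits $x_j$ before $A$ with probability at least $1-2^{-j}$. This follows from the edge bound above and Wilson's algorithm with $A\cup\{x_j\}$ wired. Since $j$ is arbitrary, the hitting distributions on $A$ converge, and Theorem 1(2) applies.
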